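\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\defing}[1]{\textbf{#1}}

\title{Cluster modular groups of quivers with four vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to finite index, the possible cluster modular groups of
connected quivers with four vertices. The group is virtually cyclic
outside an explicit list of mutation classes. The list consists of two
one-parameter families, where the group is virtually $\Z^2$, and one
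further class, where it is the braid group on three strands. In
particular, the group is always finitely presented.

We also show that a mutation class of four-vertex quivers in which all
weights are at least $2$ contains at most one mutation cycle.
\end{abstract}

\maketitle

\section{Introduction}

The \defing{cluster modular group} $\Gamma(Q)$ of a quiver $Q$ consists
of the automorphisms of its cluster algebra that arise from mutating $Q$
to an isomorphic quiver \cite{FG,ASS}. When $Q$ has three vertices, a
mutation changes at most one weight. For a triangle that stays
cyclically oriented, this change is the Vieta jump $z\mapsto xy-z$ of a
Markov-type equation, and mutation classes can be understood by descent
\cite{ABBS,BBH}. The groups in this case are studied in \cite{FL}.

With four vertices, one mutation can lower one weight while raising
another. Fomin and Neville \cite{FN} constructed four-vertex quivers that
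return to themselves only after arbitrarily many mutations. Our first
main result shows that the groups are nevertheless very restricted. For
$a\in\{0,1\}$ and $b\ge1$, let $E_{a,b}$ be the quiver whose exchange
matrix, with vertices in the order $i,j,k,v$, is
\begin{equation}\label{eq:E}
\begin{bmatrix}
0&2&-1&-a\\
-2&0&1&a\\
1&-1&0&-b\\
a&-a&b&0
\end{bmatrix}.
\end{equation}
We count finite groups as virtually cyclic.

\begin{theorem}\label{thm:main}
Let $Q$ be a connected quiver with four vertices.
\begin{enumerate}
\item If $Q$ is mutation equivalent to $E_{1,1}$, then $\Gamma(Q)$ is
the braid group on three strands.
\item If $Q$ is mutation equivalent to $E_{0,b}$ or $E_{1,b}$ with
$b\ge2$, then $\Gamma(Q)$ is virtually $\Z^2$.
\item In all other cases, $\Gamma(Q)$ is virtually cyclic.
\end{enumerate}
\end{theorem}

\begin{corollary}
The cluster modular group of a connected four-vertex quiver is finitely
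presented. It contains a nonabelian free subgroup only for the class of
$E_{1,1}$.
\end{corollary}

Part (1) is known, because $E_{1,1}$ comes from a surface. The new
statements are (2) and (3). The groups of mutation-acyclic quivers were
found by Assem, Schiffler, and Shramchenko \cite{ASS}. In finite mutation
type the groups are finitely generated \cite{Ish}, and Zhao and Zhu
\cite{ZZ} study the computation of generators, including the rank-four
quivers of this type. Fomin and Neville \cite{FN} treated the four-vertex
quivers on their long cycles, and found infinite cyclic groups. To our
knowledge, even finite generation was open for general quivers with four
vertices.

The computation in \cite{FN} rests on showing that each of those cycles
is the only cycle in its \defing{mutation graph}, whose vertices are the
labeled quivers in the class and whose edges are the mutations. Our
second main result extends this uniqueness from their family to every
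class with large weights.

\begin{theorem}\label{thm:cycle}
Suppose that every quiver in a mutation class of four-vertex quivers has
all weights at least $2$. Then the mutation graph contains at most one
cycle.
\end{theorem}

Both proofs count Vieta jumps. A typical mutation performs two jumps, one
in each of two triangles. We charge each jump to the quiver in which it
is a descent. Thus every mutation carries charge $2$. On the other hand,
a four-vertex quiver has at most two cyclic triangles, and typically each
has at most one descent. So every quiver receives charge at most $2$, and
this leaves no room for two independent cycles. Descents in triangles
also underlie the work of Warkentin \cite{War} and of Fomin and Neville
\cite{FN}. Most of our effort goes into the weights $0$ and $1$, where
the count acquires correction terms and becomes a combinatorial
Gauss--Bonnet formula.

Section~\ref{sec:prelim} collects the background. In
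Section~\ref{sec:descents}, we define the charges and prove
Theorem~\ref{thm:cycle}. In Section~\ref{sec:tree}, we reduce
Theorem~\ref{thm:main} to a statement about certain subcomplexes, called
blocks. The ordinary blocks are treated in Section~\ref{sec:blocks} and
the exceptional ones in Section~\ref{sec:exceptional}, where the proof is
completed.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{FWZ} for the basic theory. Quivers have no loops,
oriented $2$-cycles, or frozen vertices. Write $b_{ij}$ for the number of
arrows $i\to j$ minus the number of arrows $j\to i$. The \defing{weight}
of the pair $\{i,j\}$ is $|b_{ij}|$. A pair or a weight is
\defing{light} if the weight is at most $1$. The mutation $\mu_i$ adds an
arrow $k\to l$ for each path $k\to i\to l$, reverses the arrows at $i$,
and cancels $2$-cycles. Mutation equivalence is taken up to isomorphism.

A \defing{source} has no incoming arrows and a \defing{sink} has no
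outgoing arrows. A \defing{triangle} is a full subquiver on three
vertices, and it is \defing{cyclic} if it contains an oriented cycle. We
say that $i$ is a \defing{through vertex} of a triangle $T$ if $i$ has
both incoming and outgoing arrows in $T$.

The \defing{exchange graph} has the unlabeled seeds as vertices and the
mutations as edges. The group $\Gamma(Q)$ is the group of direct (that
is, arrow-preserving) cluster automorphisms of \cite{ASS}. It acts on the
exchange graph, and each isomorphism between the quivers of two seeds is
induced by exactly one element. We use the following known results.

\begin{theorem}\label{thm:known}\mbox{}
\begin{enumerate}
\item The seeds reached from a given seed by mutating only in a full
subquiver form a copy of the exchange graph of that subquiver
\cite{CKLP}.
\item If $Q$ is connected and mutation equivalent to an acyclic quiver,
then $\Gamma(Q)$ is virtually cyclic \cite[Section 3]{ASS}.
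\item The determinant of the exchange matrix is invariant under mutation
\cite[Section 2.8]{FWZ}.
\item If deleting a vertex $v$ leaves a quiver of finite cluster type,
then $v$ can be made a source by mutations at the other vertices.
\end{enumerate}
\end{theorem}

In (2), the Auslander--Reiten translation generates a subgroup of finite
index. Statement (4) expresses the completeness of the $g$-vector fan in
finite type; see \cite{Rea}.

By (1), a light pair at a seed determines a cycle in the exchange graph,
of length $4$ for weight $0$ and of length $5$ for weight $1$. Attach a
$2$-cell, called a \defing{polygon}, to each such cycle. Let $X$ be the
universal cover of the resulting complex. We continue to call its
vertices seeds. Let $\tG$ be the group of lifts of elements of
$\Gamma(Q)$ to $X$. Then $\tG$ surjects onto $\Gamma(Q)$, and each
isomorphism between the quivers of two seeds of $X$ is induced by exactly
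one element of $\tG$. For four vertices, a seed stabilizer therefore has
order at most $24$.

A \defing{corner} is a light pair at a seed. The corners at a seed
correspond to the polygons containing it. They are the edges of a graph
on the vertices of the quiver, which we call the \defing{light graph} of
the seed. Along an edge $\mu_i$ of $X$, the weight $|b_{ik}|$ does not
change, and we call it the \defing{$k$-label} of the edge.

\begin{lemma}\label{lem:pentagon}
Consider the pentagon of a pair $\{i,j\}$ of weight $1$, and let $k$ be a
third vertex. There are $\alpha,\beta\ge0$ such that the $k$-labels of
the five edges are, in cyclic order,
\[
\alpha,\quad \alpha+\beta,\quad \beta,\quad \alpha,\quad \beta.
\]
The triangle $\{i,j,k\}$ is cyclic between the first two edges if
$\alpha>0$, and between the second and third if $\beta>0$. At every other
seed it is acyclic, and its weights at $k$ are $\alpha$ and $\beta$.
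\end{lemma}

\begin{proof}
A cyclic triangle with weights $1\le y\le z$ becomes acyclic after
mutation at the vertex opposite $z$. In an acyclic triangle, source or
sink mutations at $i$ and $j$ make $k$ a source. Suppose then that
$i\to j$, $b_{ki}=\alpha\ge0$, and $b_{kj}=\beta\ge0$. Mutating at
$i,j,i,j,i$ gives the stated labels and orientations.
\end{proof}

We call $\{\alpha,\beta\}$ the \defing{$k$-type} of the pentagon.

Two kinds of triangles will be important. A triangle with all weights
light that is cyclic, or that has exactly two arrows, is of type $A_3$.
Its seeds span a \defing{sphere} in $X$, the boundary of an
associahedron. A sphere has three squares and six pentagons. The triangle
is cyclic at two of its seeds, and three of the pentagons meet at each.

An acyclic triangle with weights $(1,1,1)$, or a cyclic one with weights
$(1,1,2)$, is of affine type $A_2$. Its seeds span a \defing{strip}, the
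two-layer brick wall of \cite[Section 7]{FZ}. The acyclic seeds form a
line $(L_n)_{n\in\Z}$, in which $L_{n+1}$ is obtained from $L_n$ by
mutating at the source of the triangle. Mutating $L_n$ at the through
vertex gives a cyclic seed $S_n$. The polygons are the pentagons
\[
\Pi_n=(S_{n-1},L_{n-1},L_n,L_{n+1},S_{n+1}).
\]
The pentagon in Lemma~\ref{lem:pentagon} lies in a sphere for
$\{i,j,k\}$ exactly when its $k$-type is $\{0,1\}$. It lies in a strip
for $\{i,j,k\}$ exactly when its $k$-type is $\{1,1\}$.

Finally, suppose that a group $G$ acts on a cell complex $Y$ with finite
stabilizers and finitely many orbits. Put
\[
\chi(Y,G)=\sum_{c}\frac{(-1)^{\dim c}}{|G_c|},
\]
where $c$ runs over representatives of the orbits of cells. This number
is unchanged by equivariant subdivisions and deformation retractions.

\begin{lemma}\label{lem:graph}
Let $Y$ be a connected graph with such an action. If $\chi(Y,G)=0$, then
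$G$ is virtually cyclic. If $\chi(Y,G)>0$, then $G$ is finite and
$|G|\,\chi(Y,G)\le1$.
\end{lemma}

\begin{proof}
The group $G$ is a quotient of the fundamental group $\pi$ of a finite
graph of finite groups. By \cite[Section II.2]{Ser}, $\pi$ has a free
subgroup of some finite index $n$, and its rank is $1-n\chi(Y,G)$. This
rank is $1$ in the first case. In the second case it is $0$, so that
$\chi(Y,G)=1/|\pi|$.
\end{proof}

\section{Counting descents}\label{sec:descents}

\emph{In Sections~\ref{sec:descents}--\ref{sec:blocks}, the quiver $Q$ is
connected, has four vertices, and is not mutation equivalent to an
acyclic quiver.} Thus the quiver at each seed has at most one vertex that
is a source or a sink. If there is such a vertex, the other three form
the only cyclic triangle.

\begin{definition}\label{def:charge}
Fix a seed $\sigma$. If $i$ is a through vertex of a triangle $T$, let
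$\tau(i,T)$ be $1$, $\frac12$, or $0$ according as $\mu_i$ decreases,
preserves, or increases the weight opposite $i$ in $T$. Note that
$\tau(i,T)=0$ when $T$ is acyclic.

If $b_{ij}=0$ and $k,l$ are the other two vertices, put
\[
\varepsilon(ij)=
\begin{cases}
\frac12&\text{if $i$ or $j$ is a source or a sink},\\
1&\text{if $\{i,j\}$ is a diagonal of an oriented $4$-cycle},\\
0&\text{otherwise.}
\end{cases}
\]
In the last case, $k\to i\to l$ and $k\to j\to l$ for a suitable order of
$k,l$.

The \defing{charge} $c(\sigma,i)$ is defined as follows.
\begin{itemize}
\item If $i$ is a source or a sink, then $c(\sigma,i)=1$.
\item If $i$ is a through vertex of two triangles $T,T'$, then
$c(\sigma,i)=\tau(i,T)+\tau(i,T')$.
\item Otherwise $i$ is a through vertex of exactly one triangle $T$, and
$b_{ij}=0$ for the vertex $j\notin T$. Then
$c(\sigma,i)=\tau(i,T)+\varepsilon(ij)$.
\end{itemize}
We make one adjustment. Call a cyclic triangle with weights $(2,2,2)$ a
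\defing{Markov triangle}. If exactly one of the two summands of
$c(\sigma,i)$ comes from a Markov triangle, we redefine that summand to
equal the other one.
\end{definition}

\begin{definition}
The \defing{share} $s$ of a corner $\{i,j\}$ of weight $0$ is
$\varepsilon(ij)$. The share of a corner of weight $1$ is a sum of
contributions from the cyclic triangles containing it. A triangle whose
other two weights are $y\le z$ contributes $\frac23$ if $y=z=1$.
Otherwise it contributes $1$, $\frac12$, or $0$ according as $z<2y$,
$z=2y$, or $z>2y$.
\end{definition}

Charges and shares lie in $\frac16\Z_{\ge0}$ and depend only on the
quiver at the seed.

\begin{lemma}\label{lem:sums}
The charges at the two ends of an edge sum to $2$. The shares of the
corners of a square sum to $2$. Those of a pentagon sum to $2-n/3$, where
$n$ is the number of spheres containing it.
\end{lemma}

\begin{proof}
The mutation $\mu_i$ preserves the set of triangles in which $i$ is a
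through vertex, and it preserves Markov triangles containing $i$. It
replaces each summand $\tau$ or $\varepsilon$ of $c(\sigma,i)$ by
$1-\tau$ or $1-\varepsilon$. This proves the first two claims.

For a pentagon of $k$-type $\{\alpha,\beta\}$, Lemma~\ref{lem:pentagon}
shows that the contributions of $\{i,j,k\}$ sum to $1$, except that they
sum to $\frac23$ for the type $\{0,1\}$ and to $0$ for the type
$\{0,0\}$. In the last case the triangle has finite type and is acyclic
at all of its seeds. Theorem~\ref{thm:known}(4) would then produce an
acyclic quiver in the class, so this case does not occur.
\end{proof}

The next lemma is the descent for three vertices, with its failure at
light weights recorded exactly. For large weights, compare
\cite{ABBS} and \cite[Section 3]{FN}.

\begin{lemma}\label{lem:triangle}
Let $T$ be a cyclic triangle at a seed. Then $\sum_{i\in T}\tau(i,T)$ is
at most $1$ plus the total contribution of $T$ to the shares at that
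seed.
\end{lemma}

\begin{proof}
Let the weights be $x\le y\le z$. The mutation opposite $z$ replaces $z$
by $|xy-z|$. So the value of $\tau$ there is $1$, $\frac12$, or $0$
according as $xy<2z$, $xy=2z$, or $xy>2z$, and similarly at the other
vertices.

Suppose that $x\ge2$ and that $T$ is not a Markov triangle. The value
opposite $x$ is $0$. The value opposite $y$ is $0$ unless $x=2$ and
$y=z$, in which case the three values are $0,\frac12,\frac12$. So the sum
is at most $1$.

If $x=1$, the values opposite $x,y,z$ are
\begin{equation}\label{eq:values}
\begin{array}{c|c|c}
(x,y,z)&\tau&\text{contributions to the corners of $T$}\\ \hline
(1,1,1)&1,\ 1,\ 1&2/3,\ 2/3,\ 2/3\\
(1,1,2)&1/2,\ 1/2,\ 1&1/2,\ 1/2\\
(1,1,z),\ z\ge3&0,\ 0,\ 1&0,\ 0\\
(1,y,z),\ y\ge2&0,\ \rho,\ 1&\rho
\end{array}
\end{equation}
where $\rho=1,\frac12,0$ according as $z<2y$, $z=2y$, $z>2y$. Equality
holds in each row.

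Finally let $T$ be a Markov triangle, and let $v$ be the fourth vertex.
If $v$ is a source or a sink, then $\tau(i,T)$ is $\frac12$ when
$b_{vi}=0$ and is $0$ otherwise. By connectedness, the sum is at most
$1$. If $v$ is neither, there are two possibilities.

First, $v$ may lie in a cyclic triangle $T'$. Such a triangle is unique,
and it has weights $2,p,q$ with the pair of weight $2$ in $T$. The
mutations at the two vertices of that pair replace $q$ by $|2p-q|$ and
$p$ by $|2q-p|$, so their values sum to $1$. The value at the remaining
vertex of $T$ is $0$.

Second, $v$ may lie in no cyclic triangle. Then $b_{vi}=0$ for one
$i\in T$, and $\{v,i\}$ is a diagonal of an oriented $4$-cycle. The
values are $1,0,0$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\sigma$ be a seed.
\begin{enumerate}
\item The number
\[
\kappa(\sigma)=2-\sum_i c(\sigma,i)
 +\sum_{\text{corners $\gamma$ at $\sigma$}}s(\gamma)
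\]
is nonnegative.
\item Let $C$ be a set of corners at $\sigma$, and let $J$ be a set of
vertices that meets each of them. Suppose that $J$ contains at least two
vertices of every cyclic $(1,1,1)$ triangle that has a corner in $C$.
Then $\sum_{\gamma\in C}s(\gamma)\le\sum_{i\in J}c(\sigma,i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that there is a source or a sink $v$. It has charge $1$, and
there is exactly one cyclic triangle. Every pair of weight $0$ contains
$v$, and it adds $\frac12$ both to the total charge and to the total
share. The claim follows from Lemma~\ref{lem:triangle}.

Now suppose that there is no source or sink. Let $p$ be the number of
cyclic triangles, and let $q$ be the number of pairs of weight $0$ with
$\varepsilon=1$. Each of these pairs adds $2$ to the total charge and $1$
to the total share. Lemma~\ref{lem:triangle} gives
$\kappa(\sigma)\ge2-p-q$. If there is an oriented $4$-cycle, then each of
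its diagonals either has weight $0$ or lies in exactly one cyclic
triangle, so $p+q=2$. Otherwise $q=0$. Moreover $p\le2$, since any three
triangles have a common vertex, and no vertex is a through vertex of
three triangles.

(2) By \eqref{eq:values}, the contribution of a cyclic triangle $T$ to
the corners in $C$ is at most $\sum_{i\in J\cap T}\tau(i,T)$. It remains
to account for the corners of weight $0$. A vertex that is not a source
or a sink lies in at most one such corner, whose share is the summand
$\varepsilon$ of its charge. A source or a sink lies in at most two, each
of share $\frac12$, and it has charge $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
When all weights are at least $2$, there are no corners.
Definition~\ref{def:charge} then makes sense even if the class contains
acyclic quivers, and every edge of the mutation graph carries total
charge $2$. An acyclic quiver has one source and one sink, and so has
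total charge $2$. Every other quiver has total charge at most $2$, by the
proof of Proposition~\ref{prop:local}(1). Hence no finite subgraph has
more edges than vertices. A connected graph with two distinct cycles
would have such a subgraph.
\end{proof}

\section{A tree of blocks}\label{sec:tree}

In this section, we arrange the polygons of $X$ along a tree and transfer
the charges to that tree. The construction adapts the block--cut tree of
a graph.

\begin{definition}
Call two polygons \emph{linked} if, at some common seed, their corners
lie on a common cycle of the light graph. A \defing{block} is the union
of the polygons in one class of the equivalence relation that this
generates.
\end{definition}

Every sphere and every strip lies in a single block. If $Y$ is a union of
polygons and $\sigma$ is a seed of $Y$, put
\[
\varphi_Y(\sigma)=2-(\text{charges at $\sigma$ of the edges of $Y$})
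+(\text{shares at $\sigma$ of the polygons of $Y$}).
\]

Fix a seed $\sigma$. Partition the edges of its light graph into classes,
two edges being in the same class if they are equal or lie on a common
cycle. Join each class to the vertices that it meets. The result is a
forest. Each of its components has a single central node, since it is
bipartite with all leaves on one side. Add a node $\sigma$ joined to
these centers, and call the resulting tree $\widehat T_\sigma$.

Send each vertex $i$ in $\widehat T_\sigma$ to the edge $\mu_i$ of $X$ at
$\sigma$, and send each class to the block containing its polygons. Let
$T_\sigma$ be the image of $\widehat T_\sigma$. Let $\TT$ be the simple
graph that is the union of the $T_\sigma$. Its nodes are the seeds,
edges, and blocks of $X$. The group $\tG$ acts on $\TT$. The stabilizer
of an edge of $\TT$ preserves a seed or an edge of $X$, so it has order
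at most $48$.

\begin{lemma}
The graph $\TT$ is a tree.
\end{lemma}

\begin{proof}
It is connected because $X$ is. Define a map $f$ from the $1$-skeleton of
$X$ to $\TT$ as follows. An edge $e$ from $\sigma$ to $\sigma'$ goes to
the image of the path from $\sigma$ to $e$ in $\widehat T_\sigma$,
followed by that of the path from $e$ to $\sigma'$ in
$\widehat T_{\sigma'}$. Let $e_1,\dots,e_n$ be the edges of a polygon in
a block $B$. The image of its boundary is freely homotopic to the walk
$e_1,B,e_2,B,\dots,e_n,B,e_1$, which is contractible. Thus $f$ extends to
$X$.

Since $X$ is simply connected, it suffices to show that $f$ is surjective
on fundamental groups. Every loop based at a seed is homotopic to a
product of paths of the following form: go from $\sigma$ to a node $n$
within $\widehat T_\sigma$, and then go from a node with the same image
to $\sigma'$ within $\widehat T_{\sigma'}$. If $n$ is a seed or an edge,
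such a path is trivial or is the image of an edge of $X$. If $n$ is a
class, then the two classes are connected by a chain of corners in one
block. Each step of the chain either stays within one class, or moves
along an edge $e$ of one polygon. A step of the first kind does not
change the node. A step of the second kind gives a path homotopic to
$f(e)$. This proves surjectivity.
\end{proof}

\begin{proposition}\label{prop:reduction}
We have $\varphi_B(\sigma)\ge0$ for every block $B$ and every seed
$\sigma\in B$. Suppose that every block also satisfies
\begin{equation}\label{eq:flux}
\sum_{\sigma\in B}\varphi_B(\sigma)\le2 .
\end{equation}
Then either $\tG$ is virtually cyclic, or the stabilizer of some block
has finite index in $\tG$.
\end{proposition}

\begin{proof}
Give weights $\omega_\sigma$ to the nodes of the finite tree $T_\sigma$.
The node $\sigma$ has weight $\kappa(\sigma)$. An edge of $X$ has as
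weight its charge at $\sigma$. A block has as weight the negative of the
sum of its shares at $\sigma$. The total weight is $2$.

Delete one edge of $T_\sigma$, and let $U$ be either component. We claim
that $\omega_\sigma(U)\ge0$. Let $J$ correspond to the edges of $X$ in
$U$, and let $C$ be the set of corners whose block is in $U$. The block
of a corner is adjacent in $T_\sigma$ to both edges of that corner, and
at most one of them lies outside $U$. Likewise, the three corners of a
$(1,1,1)$ triangle belong to one block, and at most one of the three
edges lies on the other side from that block. The claim follows from
Proposition~\ref{prop:local}.

Now delete from $T_\sigma$ a block $B$ together with all edges of $X$
that lie in $B$. What remains is a disjoint union of components of the
kind just considered, and its weight is $\varphi_B(\sigma)$. This proves
the first assertion.

Next we give a mass $m$ to each oriented edge of $\TT$. For an edge
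$n\to n'$ of $T_\sigma$, let $m_\sigma(n\to n')$ be the weight of the
component on the side of $n'$. An edge of $\TT$ incident to a seed
$\sigma$ lies only in $T_\sigma$, and there we put $m=m_\sigma$. Any
other edge joins a block $B$ to an edge $e$ of $X$. It lies in $T_\sigma$
exactly for the two ends $\sigma$ of $e$. Writing $c(\sigma,e)$ for the
charge, put
\[
m(e\to B)=\sum_{\sigma\in e}m_\sigma(e\to B),\qquad
m(B\to e)=\sum_{\sigma\in e}\bigl(m_\sigma(B\to e)-c(\sigma,e)\bigr).
\]
Each term of the second sum is the total weight of the other branches of
$T_\sigma$ at $e$, and so is nonnegative. Thus $m$ is $\tG$-invariant,
takes values in $\frac16\Z_{\ge0}$, and satisfies
\begin{equation}\label{eq:mass}
m(n\to n')+m(n'\to n)=2,\qquad \sum_{n'}m(n\to n')\le2 .
\end{equation}
The equality follows from Lemma~\ref{lem:sums}. For the inequality, the
outgoing sum is $2-\kappa(\sigma)$ at a seed $\sigma$, is
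$\sum_{\sigma\in e}(2-c(\sigma,e))=2$ at an edge $e$, and is
$\sum_{\sigma\in B}\varphi_B(\sigma)$ at a block $B$.

By \eqref{eq:mass}, the total mass leaving any finite subtree is at most
$2$, and the masses along a path without backtracking do not increase.
Call an edge of $\TT$ \emph{mixed} if both of its masses are positive. An
edge between two mixed edges is mixed, so the mixed edges form a subtree
if there are any. Positive masses are at least $\frac16$, so this subtree
has at most $12$ leaves and ends in total. If there are no mixed edges,
then each edge has one orientation of mass $2$, and each node has at most
one outgoing edge of that mass. Following these edges leads from every
node to the same node or the same end.

In either case, a subgroup of finite index in $\tG$ fixes a node or an
end of $\TT$. Seeds and edges of $X$ have finite stabilizers. The
stabilizer of an end maps to $\Z$ by translation toward that end. The
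kernel is an increasing union of subgroups of edge stabilizers, so it has
order at most $48$. Thus the stabilizer of an end is virtually cyclic.
\end{proof}

\section{Stabilizers of blocks}\label{sec:blocks}

Call a seed a \defing{hub} if its light graph contains a $4$-cycle. For
$b\ge2$, the light graph of $E_{a,b}$ is a $4$-cycle. We call a block
\defing{exceptional} if it contains the four polygons at a seed with such
a quiver. In this section, we verify \eqref{eq:flux} for the other
blocks.

\begin{lemma}\label{lem:hubs}\mbox{}
\begin{enumerate}
\item A triangle with all weights light spans a sphere or a strip.
\item Distinct spheres are disjoint.
\item The hubs have only finitely many quivers, up to isomorphism.
\item A seed that lies in two different spheres or strips is within
distance $2$ of a hub.
\item A sphere or strip that contains no hub is a block.
\end{enumerate}
\end{lemma}

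\begin{proof}
(1) The remaining light triangles have at most one arrow. They have
finite type and stay acyclic under mutation, so
Theorem~\ref{thm:known}(4) excludes them.

(2) Consider a sphere with triangle $\{1,2,3\}$ and fourth vertex $v$. By
Theorem~\ref{thm:known}(4), $v$ is a source at one of its seeds. The
triangle is cyclic there, say $1\to2\to3\to1$. Each $x_i=b_{vi}$ is
positive, since otherwise $\mu_i$ would give an acyclic quiver. Mutating
at $1,2,3,1$ leads to the other cyclic seed, where $v$ is a sink with
weights $x_2,x_1,x_3$. Thus each of the six pentagons has an edge with
$v$-label $x_i+x_j\ge2$. After $\mu_1$, the square $\{2,3\}$ has
$v$-labels $x_1+x_2$ and $x_3$, and the other squares are similar. So
every face has a $v$-label that is not light, and no face lies in a
second sphere. Two spheres through one seed would share a face, since two
triangles share a pair.

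(3) Number the vertices so that $b_{13},b_{14},b_{23},b_{24}$ are light.
If $b_{12}=0$, then $\{1,2,3\}$ and $\{1,2,4\}$ span two spheres, contrary
to (2). Likewise $b_{34}\ne0$. The absolute value of the Pfaffian
$b_{12}b_{34}-b_{13}b_{24}+b_{14}b_{23}$ is constant on the class, by
Theorem~\ref{thm:known}(3). This bounds $|b_{12}|$ and $|b_{34}|$.

(4) A polygon in a sphere has a light triangle at every corner, and a
pentagon in a strip has one at three of its five corners. So a polygon
that lies in two different spheres or strips has a seed with two light
triangles, and this seed is a hub. Now consider the pair common to the
two triangles at the given seed. If it is light, the preceding sentence
applies. If not, both triangles have weights $(1,1,2)$, and the seed is
itself a hub.

(5) By the proof of (4), no polygon of this sphere or strip lies in
another. So the only light cycles through its corners are its own
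triangles.
\end{proof}

The next lemma is the source of the list in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:rigid}
Suppose that $Q$ is not mutation equivalent to $E_{1,1}$, and let $B$ be
a block that is not exceptional. Let $Z$ be a set of polygons of $B$ such
that every edge of a member of $Z$ lies in another member. Then every
member of $Z$ lies in a sphere.
\end{lemma}

\begin{proof}
At each seed, the corners of the members of $Z$ form a subgraph of the
light graph with no vertex of degree one. Since there are only four
vertices, every edge of this subgraph lies on a cycle in it.

\emph{Step 1: every pentagon in $Z$ lies in a sphere or a strip.} Let
$k,l$ be the vertices outside its pair. Each of its five edges lies in
another polygon, and so has a light $k$-label or a light $l$-label. If
the pentagon lay in no sphere or strip, each of its two types would have
an entry at least $2$. By Lemma~\ref{lem:pentagon}, at most two
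$k$-labels and two $l$-labels would be light, which is too few.

\emph{Step 2: every square in $Z$ lies in a sphere.} Suppose that the
square of $\{i,j\}$ does not. Then its corners lie on no light triangles,
so they all lie on light $4$-cycles. The weights between $\{i,j\}$ and
$\{k,l\}$ are constant on the square. We may therefore assume that
\[
|b_{ik}|,\ |b_{jl}|\le1,\qquad |b_{il}|,\ |b_{jk}|\ge2,
\]
and that $\{k,l\}$ is light at all four seeds.

At least one of $i,j$ is not a source or a sink, and by symmetry we may
take it to be $i$. Then $\mu_i$ changes $b_{kl}$ by $\pm b_{ik}b_{il}$,
which is at least $2$ in absolute value. Hence it reverses the sign of
$b_{kl}=\pm1$, and $\{i,k,l\}$ is cyclic with weights $(1,1,2)$ at all
four seeds. The same cannot hold for $\{j,k,l\}$, since $\mu_i$ reverses
exactly one side of that triangle. So $j$ is a source or a sink.

If $b_{jl}=0$, then the square has a seed with quiver $E_{0,b}$, where
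$b=|b_{jk}|\ge2$, and $B$ is exceptional. If $|b_{jl}|=1$, then the
pentagon of $\{j,l\}$ belongs to $Z$, because its corner lies on the only
light cycle. The triangles containing $j$ are acyclic, so the types of
this pentagon are $\{0,2\}$ and $\{1,|b_{jk}|\}$. This contradicts
Step~1.

\emph{Step 3.} Suppose that some $\Pi\in Z$ lies in no sphere. By the
first two steps, it is a pentagon lying in one or two strips. Choose it
in as few strips as possible. Let $\{i,j\}$ be its pair, and let its
$k$-type be $\{1,1\}$. Take its edge with $k$-label $2$, and write this
edge as $\mu_i$. At its ends, $\{i,j,k\}$ is cyclic and $|b_{ik}|=2$.

The other member $\Pi'$ of $Z$ on this edge must have the pair $\{i,l\}$.
A sphere containing $\Pi'$ would have the triangle $\{i,j,l\}$, and would
contain $\Pi$. So $\Pi'$ lies in no sphere, and it is a pentagon in a
strip. If its only strip were that of $\{i,j,l\}$, then $\Pi$ would lie
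in two strips and $\Pi'$ in one, contrary to our choice. Hence
$\{i,k,l\}$ spans a strip, and so it is cyclic with weights $(1,1,2)$.

The quiver now has the form \eqref{eq:E} with $a=1$ and $b=|b_{jl}|$. If
$b=0$, then $\mu_j\mu_l$ makes it acyclic. The cases $b=1$ and $b\ge2$
are excluded by hypothesis. This contradiction completes the proof.
\end{proof}

\begin{proposition}\label{prop:block}
Suppose that $Q$ is not mutation equivalent to $E_{1,1}$, and let $B$ be
a block that is not exceptional. Then $B$ satisfies \eqref{eq:flux}, and
its stabilizer $G$ in $\tG$ is virtually cyclic.
\end{proposition}

\begin{proof}
We first trim $B$ to a subcomplex with finitely many $G$-orbits. If $B$
contains no hub, it is a single polygon, sphere, or strip. Otherwise, by
Lemma~\ref{lem:hubs}, it is a union of polygons, spheres, and strips that
each contain a hub. There are finitely many $\tG$-orbits of hubs, and
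each hub lies in finitely many blocks. So these pieces fall into finitely
many $G$-orbits. A strip with infinite stabilizer has finitely many
orbits of cells, and we leave it alone.

Let $R\subseteq B$ be a strip with finite stabilizer, and let $v$ be the
vertex outside its triangle. An isomorphism that fixes $v$ between the
quivers at two seeds of $R$ gives an element stabilizing $R$. Thus each
quiver occurs only finitely often in $R$. By Lemma~\ref{lem:hubs}(3)
and~(4), all but finitely many seeds of $R$ are at distance more than $2$
from every hub, and lie in no polygon of $B$ outside $R$.

Let $p$ and $q$ be the source and the through vertex of the triangle at
$L_n$, so that $\{p,q\}$ is the corner of $\Pi_{n+1}$ there. We claim
that this corner has share $0$ for arbitrarily large $n$. If the share is
positive, then $v\to p\to q\to v$, and the weights $x=b_{vp}$ and
$y=b_{qv}$ satisfy $y\ge x/2$. At $L_{n+1}$, the source of the triangle
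is $q$, and $b_{vq}=x-y\le x/2$. So, along a run of positive shares, a
positive integer is at least halved at each step. This proves the claim.

For such a large $n$, remove the pentagons $\Pi_{n+1},\Pi_{n+2},\dots$.
Treat the other end of $R$ in the same way, using the symmetry that
reverses all arrows. Make these choices $G$-invariantly for all strips
with finite stabilizer. Let $Y$ be the union of the remaining polygons.
It is connected and has finitely many $G$-orbits of cells.

We have $\varphi_Y\ge0$. Away from the cuts, $\varphi_Y=\varphi_B$, and
Proposition~\ref{prop:reduction} applies. At a seed on a cut, every
corner not in $Y$ has an edge not in $Y$, except for the corner just
chosen to have share $0$. (A corner of another block cannot have both
edges in $B$, since $\TT$ is a tree.) No sphere passes through this seed,
so Proposition~\ref{prop:local} gives $\varphi_Y\ge0$ there too.

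Let $Y'$ be obtained from $Y$ by contracting each of its spheres to a
point. The spheres are disjoint. Contracting one lowers the Euler
characteristic by $1$, while the shares of its six pentagons fall short
of $2$ by a total of $6\cdot\frac13=2$. Lemma~\ref{lem:sums} therefore
gives
\begin{equation}\label{eq:GB}
\sum_{\sigma\in Y/G}\frac{\varphi_Y(\sigma)}{|G_\sigma|}=2\chi(Y',G).
\end{equation}

We next retract $Y'$ to a graph. Let $Z_0$ be the set of polygons of $Y$.
Let $Z_{r+1}$ consist of the members of $Z_r$ all of whose edges lie in
another member of $Z_r$. There are finitely many orbits, so this sequence
stabilizes. By Lemma~\ref{lem:rigid}, its final term consists exactly of
the faces of the spheres. A polygon in $Z_r\smallsetminus Z_{r+1}$ has
edges that lie in no other member of $Z_r$. Pushing inward from these
edges retracts it onto a graph that contains the rest of its boundary. We
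keep fixed all seeds, as well as the finitely many points where graphs
from earlier stages are attached. The retraction can be made invariant
under the finite stabilizer of the polygon. After finitely many stages,
$Y'$ has been retracted equivariantly onto a connected graph.

By \eqref{eq:GB}, $\chi(Y',G)\ge0$, so Lemma~\ref{lem:graph} applies and
$G$ is virtually cyclic. If $\chi(Y',G)=0$, then $\varphi_Y$ vanishes. If
$\chi(Y',G)>0$, then $G$ is finite and
\[
\sum_{\sigma\in Y}\varphi_Y(\sigma)=2|G|\,\chi(Y',G)\le2 .
\]
The cuts can be placed so far out that $\varphi_Y=\varphi_B$ on any given
finite set of seeds. This proves \eqref{eq:flux}.
\end{proof}

\section{The exceptional families}\label{sec:exceptional}

It remains to study the quivers $E_{a,b}$ with $b\ge2$. We use the vertex
names of \eqref{eq:E}, so that $\{i,j,k\}$ spans a strip. At an acyclic
seed of this strip, list the numbers $b_{v\,\cdot}$ in the order source,
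through vertex, sink. Mutating $E_{a,b}$ at $k$ gives the first of the
two lists
\begin{equation}\label{eq:rows}
(a+b,\,-b,\,-a),\qquad (a,\,b,\,-a-b).
\end{equation}
Mutation at the source sends $(x,y,z)$ with $x\ge0$ to $(y+x,\,z+x,\,-x)$,
so these two lists alternate along the line $(L_n)$. Mutation at the
through vertex then shows that the cyclic seeds have the matrix
\eqref{eq:E} on one side of the strip, and the same matrix with $b$
replaced by $-b$ on the other side. The latter becomes $E_{a,b}$ again
after mutating at $v$ if $a=0$, or after exchanging the names $k$ and $v$
if $a=1$.

\begin{proposition}\label{prop:lower}
For $b\ge2$, the group $\Gamma(E_{a,b})$ is not virtually cyclic.
\end{proposition}

\begin{proof}
Mutating at $i$ and exchanging $i$ and $j$ preserves the quiver. This
gives an element $\theta$ that fixes the cluster variables $x_k$ and
$x_v$. It has infinite order, since the exchange graph of a double arrow
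is an infinite line.

Crossing the strip by mutating at $k,j,i$, and then proceeding as above,
gives a second element $\delta$. Write $y=x_k$ and $u=x_v$. The three
mutations produce the variables
\[
x_k'=\frac{x_i+x_ju^b}{y},\qquad
x_j'=\frac{x_ix_k'+u^a}{x_j},\qquad
y'=\frac{x_j'u^b+x_k'}{x_i}.
\]
At positive real values, it follows that $y'>u^{2b}/y$. The element
$\delta$ replaces the pair $(y,u)$ by $(u,y')$ if $a=1$, and by
$\bigl(y',(1+y'^{\,b})/u\bigr)$ if $a=0$. In both cases, if $u\ge y>1$,
then the new pair satisfies the same inequalities and has a strictly
larger second entry.

Setting all initial variables equal to $2$ shows that
$\delta^n(x_v)\ne x_v$ for all $n\ge1$. Hence $\langle\theta\rangle$ and
$\langle\delta\rangle$ are infinite cyclic groups with trivial
intersection. A virtually cyclic group has no such pair of subgroups.
\end{proof}

In particular, these quivers are not mutation equivalent to acyclic ones,
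by Theorem~\ref{thm:known}(2), and the preceding sections apply to them.

\begin{proposition}\label{prop:plane}
An exceptional block $B$ satisfies \eqref{eq:flux}, and its stabilizer
$G$ is virtually abelian of rank at most $2$.
\end{proposition}

\begin{proof}
Start with the strip described above. Since $b\ge2$, the light graph at a
seed with one of the lists \eqref{eq:rows} is a triangle with one pendant
edge. Its only cycle consists of three corners of the strip. At a cyclic
seed of the strip, the light graph is a $4$-cycle, with two corners in
the strip. If $a=1$, the other two lie in another strip of the same form.
If $a=0$, they lie in squares, all of whose seeds are cyclic seeds of
strips of the same form.

Repeating this description accounts for all polygons of $B$. Thus $B$ is
a surface without boundary, and it has finitely many $G$-orbits of cells.
Make each pentagon Euclidean, with angles $2\pi/3$ at its three seeds
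$L_n$ and right angles at its two seeds $S_n$. The side joining the two
right angles has length $\sqrt3$, and the other sides have length $1$.
Make each square a $\sqrt3\times1$ rectangle. The angles at every seed
sum to $2\pi$, so this is a $G$-invariant flat metric.

The action of $G$ is proper and cocompact. By Bieberbach's theorem, $G$
is virtually abelian of rank at most $2$. By the Gauss--Bonnet theorem,
$\chi(B,G)=0$. There are no spheres in $B$, so the count \eqref{eq:GB}
holds with $Y=Y'=B$. Since $\varphi_B\ge0$, it follows that
$\varphi_B=0$.
\end{proof}

We can now prove the first main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quiver $E_{1,1}$ comes from a triangulation of the torus with one
boundary component and one marked point on it. Its cluster modular group
is the mapping class group of that surface \cite{ASS,BQ}, which is the
braid group on three strands. This is (1).

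Let $Q$ lie in any other class. By Theorem~\ref{thm:known}(2) and
Proposition~\ref{prop:lower}, we may assume that the class contains no
acyclic quiver. Every block satisfies \eqref{eq:flux}, by
Propositions~\ref{prop:block} and~\ref{prop:plane}. By
Proposition~\ref{prop:reduction}, either $\tG$ is virtually cyclic, or it
contains a block stabilizer with finite index.

If the class contains no $E_{a,b}$ with $b\ge2$, then no block is
exceptional. So $\tG$ is virtually cyclic, and so is its quotient
$\Gamma(Q)$. This is (3). Otherwise $\tG$, and hence $\Gamma(Q)$, is
finitely generated and virtually abelian of rank at most $2$. By
Proposition~\ref{prop:lower}, the rank is exactly $2$. This is (2).
\end{proof}

\end{document}
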